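\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{res}[thm]{Result}
\newtheorem*{repA}{Theorem \ref{Main}}
\newtheorem*{repB}{Corollary \ref{Density}}
\newtheorem*{repC}{Theorem \ref{Two}}
\newtheorem*{repD}{Theorem \ref{Solid}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{prob}[thm]{Open Problem}

\newcommand{\FF}{\mathbb{F}_q}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\pg}{\mathrm{PG}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}

\title{The leading coefficient of saturating sets\\ over arbitrary finite fields}
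\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ell_q(r,R)$ be the smallest size of an $(R-1)$-saturating set of $\pg(r-1,q)$, that is, the smallest length of a $q$-ary linear code of codimension $r$ and covering radius $R$.

We prove that $\ell_q(r,R)=(1+o(1))\frac Re\cdot\frac{q^{r/R}}{q-1}$ as $R$ and $r/R$ tend to infinity, uniformly in $q$. No subfield of $\FF$ and no divisibility of $r$ by $R$ is needed. For every $q$ and every $r\geq CR^2\ln R$, we obtain linear codes of covering density $O(R\ln R)$, with absolute constants.

We also show that the classical constructions for covering radius $2$ are not optimal over large fields. For large $q$ and even $r\geq36$ we have $\ell_q(r,2)\leq1.98\,q^{(r-2)/2}$, whereas the known leading coefficient was $2$. Moreover, $\ell_q(4,2)\leq2q-c\,(q/\ln q)^{1/6}$. This answers negatively, for every $R\geq2$ and all large $q$, the question whether $\ell_q(2R,R)=Rq+1$.
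\end{abstract}

\section{Motivation}

How many points of $\pg(N,q)$ are needed if the subspaces spanned by at most $\rho+1$ of them have to cover the whole space? Counting shows that about $\frac{\rho+1}{e}\,q^{(N-\rho)/(\rho+1)}$ points are necessary. The same question asks how short a linear covering code can be.

Denaux \cite{Denaux} reached the correct power of $q$, with a coefficient quadratic in $\rho$, when $q$ is a $(\rho+1)$-th power. He asked for a coefficient linear in $\rho$, ideally over every field. This article studies that coefficient. All our estimates are uniform in $q$, so they apply in particular when the dimension is fixed and the field grows.

\section{Preliminaries}

Throughout, $q$ is a power of a prime $p$, and $2\leq R\leq r$ are integers. The symbols $c,C,C_0,C_1$ and all constants implied by $O(\cdot)$ are positive and absolute. We make no attempt to optimise them.

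\begin{df}
A point set $\mathcal S$ of $\pg(N,q)$ is \emph{$\rho$-saturating} if every point lies in the span of at most $\rho+1$ points of $\mathcal S$, and $\rho$ is minimal with this property. The smallest size of such a set is denoted by $s_q(N,\rho)$.
\end{df}

It will be convenient to work with vectors rather than points.

\begin{df}
A \emph{cone} is a subset of an $\FF$-vector space that contains $0$ and is closed under scalar multiplication. For subsets $T,T'$ of a vector space we write $T+T'=\{v+v':v\in T,\ v'\in T'\}$, and $kT=T+\dots+T$ with $k$ summands.
\end{df}

A cone $T$ represents $(|T|-1)/(q-1)$ projective points. Unions and Cartesian products of cones are cones.

\section{Outline and main results}

Section \ref{Codes} translates the problem into coding theory and gives the lower bound. Section \ref{Comparison} discusses earlier work. In Section \ref{Splitting} we write a vector space as a sum of cones whose sizes can be prescribed freely, up to a constant factor. Section \ref{Constructing} uses this to repair a random construction at negligible cost, which leads to our main result.

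\begin{repA}
Let $r\geq4R$ and put $t=r/R$. For every prime power $q$,
\[
\frac Re\cdot\frac{q^t}{q-1}\leq\ell_q(r,R)\leq\left(1+C\,\frac{\ln R}{R}+C\,\frac{(\ln t)^2}{t}\right)\frac Re\cdot\frac{q^t}{q-1}.
\]
\end{repA}

\begin{repB}
For every prime power $q$ and every $r\geq CR^2\ln R$, there is a $q$-ary linear code of codimension $r$, covering radius $R$ and covering density $O(R\ln R)$.
\end{repB}

Section \ref{RadiusTwo} treats covering radius $2$, for which Theorem \ref{Main} is not sharp. The standard constructions join two halves of the space and make no use of the secants within one half. We force those secants to concentrate, so that points of the other half can be deleted.

\begin{repC}
There is a $q_0$ such that $\ell_q(r,2)\leq1.98\,q^{(r-2)/2}$ for all $q\geq q_0$ and all even $r\geq36$.
\end{repC}

\begin{repD}
For all sufficiently large $q$,
\[
\ell_q(4,2)\leq2q-c\max\left\{\Big(\frac q{\ln q}\Big)^{1/6},\ \frac1p\Big(\frac q{\ln q}\Big)^{1/2}-\frac2c\right\}.
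\]
In particular, $\ell_q(2R,R)<Rq+1$ for all $R\geq2$ and all such $q$.
\end{repD}

These results do not settle the whole problem. Theorem \ref{Main} says nothing for $r<4R$, which includes saturating sets of the plane, and we do not determine the exact coefficient for any fixed $R$.

\section{Covering codes and the research goal}\label{Codes}

\subsection{Translation to covering codes}

A linear code with an $r\times n$ parity check matrix of rank $r$ has covering radius at most $R$ precisely if every vector of $\FF^r$ is a linear combination of at most $R$ columns. The \emph{length function} $\ell_q(r,R)$ is the least $n$ for which covering radius $R$ occurs, so that
\[
\ell_q(r,R)=s_q(r-1,R-1).
\]
The \emph{covering density} of the code is $q^{-r}\sum_{i=0}^R\binom ni(q-1)^i$, which is at least $1$.

In the definition of $\ell_q(r,R)$ one may read `covering radius at most $R$'. Indeed, adding a multiple of one column to another changes the covering radius by at most $1$. Such operations lead to a matrix with only $r$ non-zero columns, which has covering radius $r$. Hence every intermediate radius occurs at the same length. This gives the following.

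\begin{lm}\label{Cones}
If $T_1,\dots,T_R$ are cones with $T_1+\dots+T_R=\FF^r$, then $\ell_q(r,R)\leq|T_1\cup\dots\cup T_R|/(q-1)$.
\end{lm}

\subsection{A lower bound}

The next statement is the usual sphere-covering bound; compare \cite[Section 4.2]{Denaux}.

\begin{prop}\label{Lower}
$\ell_q(r,R)\geq\frac Re\cdot\frac{q^{r/R}}{q-1}$.
\end{prop}
\begin{proof}
Put $z=(q-1)\ell_q(r,R)$, so that $z\geq R$. As the covering density is at least $1$,
\[
q^r\leq\sum_{i=0}^R\frac{z^i}{i!}\leq\Big(\frac zR\Big)^R\sum_{i=0}^R\frac{R^i}{i!}\leq\Big(\frac{ez}R\Big)^R.\qedhere
\]
\end{proof}

Two questions from the literature guide us.

\begin{prob}[{\cite[Section 5]{Denaux}}]\label{ProbA}
Is $\ell_q(r,R)\leq CR\,q^{(r-R)/R}$ for a constant $C$ that does not depend on $q$ and, if possible, not on $r$ and $R$ either?
\end{prob}

\begin{prob}[{\cite[Problem 3]{DMP19}, following \cite{DGMP}}]\label{ProbB}
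Is $\ell_q(2R,R)=Rq+1$?
\end{prob}

Theorem \ref{Main} answers the strong form of the first question for all $r\geq4R$, and identifies $1/e$ as the asymptotically best constant. Theorem \ref{Solid} answers the second for large $q$.

\section{Comparison with relevant known results}\label{Comparison}

\subsection{Known results with assumptions on $r$ and $R$}

If $R$ divides $r$, a direct sum of Hamming codes has length $R(q^{r/R}-1)/(q-1)$. The `oval plus line' construction \cite{BPW,Davydov95} gives $\ell_q(4,2)\leq2q+1$ for $q\geq4$. It was generalised as follows.

\begin{res}[{\cite[Theorem 1]{DMP19}}]
If $q=4$ or $q\geq7$, and $R\geq4$, then $\ell_q(2R,R)\leq Rq+1$.
\end{res}

The same paper observes that no shorter codes of codimension $2R$ seem to be known. For larger multiples $r$ of $R$, the bounds in \cite{Davydov99,DGMP,DMP19} improve the lower order terms, but for large $q$ their leading coefficient remains $R$. To our knowledge, Theorem \ref{Two} is the first to lower this coefficient for $R=2$, fixed $r$ and large $q$.

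\subsection{Known results with assumptions on $q$}

Davydov, Giulietti, Marcugini and Pambianco \cite{DGMP} obtained the order $q^{(r-R)/R}$ when $q$ is an $R$-th power. Denaux improved the coefficient in most cases.

\begin{res}[{\cite{Denaux}}]
If $2<R<r$ and $q=(q')^R$, then
\[
\ell_q(r,R)\leq\frac{R(R+1)}2(q')^{r-R}+R(R-1)\frac{(q')^{r-R}-1}{q'-1}.
\]
\end{res}

The covering density of these codes is of the form $R^{(1+o(1))R}$ for large $R$, as against $O(R\ln R)$ in Corollary \ref{Density}. For arbitrary $q$ and $r\equiv1\pmod R$, the bounds of \cite{DMP21,DMP23} contain an additional factor $(\ln q)^{1/R}$.

When $q$ is \emph{fixed} and the length tends to infinity, more is known. Binary linear codes of any fixed covering radius can have density tending to $1$; see \cite{Liu} for a construction, for the history of this recent result and for references to work on other alphabets. In that regime Corollary \ref{Density} is weaker. Its purpose is that neither the density nor the required codimension depends on $q$.

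\subsection{Origin of the techniques}

Covering most of a small space, and repairing the remainder with the help of further coordinates, is the strategy of Krivelevich, Sudakov and Vu \cite{KSV}. They obtained density $O(R\ln R)$ for non-linear codes in this way, and the strategy also underlies the transfer theorem in \cite{Liu}. Our Vandermonde lifts are instances of Davydov's $q^m$-concatenating constructions \cite{Davydov95,DGMP}. The averaging over dilates in Lemma \ref{Dilates} is standard in sum-product theory \cite{BKT}. The choice between two ratios in Proposition \ref{Split} is in the spirit of hat-guessing puzzles. All statements that we use are proved below.

\section{Splitting a vector space into cones}\label{Splitting}

A direct sum decomposition splits $\FF^d$ into cones whose sizes are integral powers of $q$. In this section we show that arbitrary real exponents are possible.

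\subsection{Preliminaries}

\begin{lm}\label{Box}
For every real $u\in[1,q]$ there is a set $D\subseteq\FF$ with $|D|\geq u$ and $|D-D|\leq4u$.
\end{lm}
\begin{proof}
If $u=q$, take $D=\FF$. Otherwise choose an $\mathbb F_p$-subspace $H$ with $|H|\leq u<p|H|$, and an element $\omega\notin H$. Put $n=\lceil u/|H|\rceil\leq p$ and $D=H+\{0,\omega,\dots,(n-1)\omega\}$. Then $u\leq|D|\leq2u$ and $|D-D|\leq2|D|$.
\end{proof}

\begin{lm}\label{Dilates}
Let $\theta\in[0,1]$. There are sets $A,B\subseteq\FF$ with $0\in A$, $|A|\leq4q^\theta$ and $|B|\leq12q^{1-\theta}$ such that $\{\nu a+b:a\in A,\ b\in B\}=\FF$ for at least half of all $\nu\in\FF^*$.
\end{lm}
\begin{proof}
If $3q^{1-\theta}\geq q$, take $A=\{0\}$ and $B=\FF$. Otherwise let $D$ and $D'$ be given by Lemma \ref{Box} for $u=q^\theta$ and $u=3q^{1-\theta}$, and put $n=|D||D'|\geq3q$.

Let $E_\nu$ be the number of solutions of $\nu d_1+d_1'=\nu d_2+d_2'$ with $d_i\in D$ and $d_i'\in D'$. Then
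\[
\sum_{\nu\in\FF^*}E_\nu=(q-1)n+n(|D|-1)(|D'|-1)\leq(q-1)\Big(n+\frac{n^2}q\Big).
\]
By the Cauchy--Schwarz inequality, $E_\nu\geq n^2/q$ for all $\nu$. Hence at least half of all $\nu$ satisfy $E_\nu\leq n^2/q+2n$. For these $\nu$, the set $\{\nu d+d':d\in D,\ d'\in D'\}$ has at least $n^2/E_\nu\geq3q/5$ elements. It therefore meets all its translates, so its difference set is $\FF$. Take $A=D-D$ and $B=D'-D'$.
\end{proof}

\begin{lm}\label{Levels}
Let $\theta$ and $A$ be as in Lemma \ref{Dilates}. There are subsets $B_1\subseteq B_2\subseteq\cdots$ of $\FF$ and a function $\lev:\FF^*\to\{1,2,\dots\}$ such that
\begin{enumerate}
\item $|B_j|\leq12j\,q^{1-\theta}$ for all $j$;
\item $\{\nu a+b:a\in A,\ b\in B_j\}=\FF$ whenever $j\geq\lev(\nu)$;
\item $\sum_{\nu\in\FF^*}\lev(\nu)\leq2q$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $G$ be the set of those $\nu$ for which the conclusion of Lemma \ref{Dilates} holds. By averaging, we can choose $\gamma_1,\gamma_2,\ldots\in\FF^*$ successively so that $\gamma_j^{-1}G$ contains at least half of the elements of $\FF^*$ that lie in no earlier $\gamma_i^{-1}G$.

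Let $\lev(\nu)$ be the least $j$ with $\gamma_j\nu\in G$, and put $B_j=\bigcup_{i\leq j}\gamma_i^{-1}B$. The first two properties are immediate. At most $2^{-j}q$ elements have level greater than $j$, and summing over $j\geq0$ gives the third.
\end{proof}

\subsection{Two cones in dimension four}

The largest level may be of order $\ln q$, but the average level is bounded. A vector of $\FF^4$ offers two ratios. We use the one of lower level as a coefficient, and let the other determine which set $B_j$ is available. In this way only the average level enters the size.

\begin{prop}\label{Split}
For every $\theta\in[0,1]$ there are cones $X,Y\subseteq\FF^4$ with $X+Y=\FF^4$, $|X|\leq8q^{1+\theta}$ and $|Y|\leq50q^{3-\theta}$.
\end{prop}
\begin{proof}
Use coordinates $(w_0,w_1,w_2,w_3)$. Let $X$ consist of all multiples of the vectors
\[
(0,1,0,a)\quad\text{and}\quad(0,0,1,a),\qquad a\in A.
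\]
Let $Y$ consist of all multiples of the vectors
\[
(1,0,\nu,b)\quad\text{and}\quad(1,\nu,0,b),\qquad\nu\in\FF^*,\ b\in B_{\lev(\nu)},
\]
together with the two subspaces $w_0=w_1=0$ and $w_1=w_2=0$. By Lemma \ref{Levels}, $|X|\leq8q^{1+\theta}$ and $|Y|\leq2q\cdot2q\cdot12q^{1-\theta}+2q^2\leq50q^{3-\theta}$.

Let $w\in\FF^4$. If $w_0=0$, then $w=(0,w_1,0,0)+(0,0,w_2,w_3)\in X+Y$. If $w_1w_2=0$, then $w=(0,w_1,w_2,0)+(w_0,0,0,w_3)\in X+Y$.

In the remaining case we may scale so that $w_0=1$, and by symmetry assume that $\lev(w_1)\leq\lev(w_2)$. Then $w_3=w_1a+b$ for some $a\in A$ and $b\in B_{\lev(w_2)}$. Thus $w=w_1(0,1,0,a)+(1,0,w_2,b)\in X+Y$.
\end{proof}

\subsection{Any number of cones}

\begin{prop}\label{Chain}
Let $x_1,\dots,x_k\geq4$ be real numbers whose sum $d$ is an integer. There are cones $T_1,\dots,T_k$ with $T_1+\dots+T_k=\FF^d$ and $|T_i|\leq400q^{x_i}$ for all $i$. Moreover, $|T_1|\leq8q^{x_1}$ and $|T_k|\leq50q^{x_k}$.
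\end{prop}
\begin{proof}
The case $k=1$ is trivial, so let $k\geq2$. Put $\sigma_i=x_1+\dots+x_i$ and $\theta_i=\sigma_i-\lfloor\sigma_i\rfloor$. The integers
\[
n_1=\lfloor\sigma_1\rfloor-1,\qquad n_i=\lfloor\sigma_i\rfloor-\lfloor\sigma_{i-1}\rfloor-4\quad(1<i<k),\qquad n_k=d-\lfloor\sigma_{k-1}\rfloor-3
\]
are non-negative and have sum $d-4(k-1)$. So $\FF^d$ is a direct sum of subspaces $V_1,\dots,V_k$ of dimensions $n_1,\dots,n_k$ and subspaces $L_1,\dots,L_{k-1}$ of dimension $4$.

Write $L_i=X_i+Y_i$ by Proposition \ref{Split} with $\theta=\theta_i$, and put $Y_0=X_k=\{0\}$. The cones $T_i=Y_{i-1}+V_i+X_i$ have sum $\FF^d$. For $1<i<k$,
\[
|T_i|\leq50q^{3-\theta_{i-1}}\cdot q^{n_i}\cdot8q^{1+\theta_i}=400q^{x_i}.
\]
In the same way $|T_1|\leq8q^{x_1}$ and $|T_k|\leq50q^{x_k}$.
\end{proof}

Taking all $x_i$ equal to $r/R$ and applying Lemma \ref{Cones}, we obtain a first bound.

\begin{crl}\label{Crude}
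If $r\geq4R$, then $\ell_q(r,R)\leq400R\,q^{r/R}/(q-1)$.
\end{crl}

\section{Constructing saturating sets using cones}\label{Constructing}

Corollary \ref{Crude} only uses sums with one term from each of $R$ different cones. To reach the constant $1/e$, many terms have to come from the same cone. For $k\geq1$ we put
\[
\eps_k=(400k)^{-k},\qquad m_k=\ln(4/\eps_k),\qquad\Gamma_k=(k!\,m_k)^{1/k}.
\]
Since $(k/e)^k\leq k!\leq ek(k/e)^k$ and $1\leq m_k=O(k\ln2k)$, we have
\begin{equation}\label{Gamma}
k/e\leq\Gamma_k\leq k/e+O(\ln2k).
\end{equation}

\subsection{Saturating almost all points}

\begin{lm}\label{Almost}
Let $k\geq1$. Let $y,y'$ be real numbers such that $w=ky+y'$ is an integer, $q^{y-1}\geq2k$ and $q^{y'-1}\geq16m_k/\eps_k$. Then there are vectors $z_1,\dots,z_n,z'_1,\dots,z'_{n'}\in\FF^w$ and a cone $U\subseteq\FF^w$ with
\[
n(q-1)\leq(\Gamma_k+1)q^y,\qquad n'q\leq5q^{y'},\qquad|U|\leq\eps_kq^w,
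\]
such that every vector outside $U$ has the form
\begin{equation}\label{Form}
\lambda_1z_{i_1}+\dots+\lambda_kz_{i_k}+\lambda z'_j\qquad(i_1<\dots<i_k,\quad\lambda_1,\dots,\lambda_k\in\FF^*,\quad\lambda\in\FF).
\end{equation}
\end{lm}
\begin{proof}
Let $n$ be minimal such that $J=\binom nk(q-1)^k\geq m_kq^{ky}$. As $J\leq(nq)^k$, we have $n\geq q^{y-1}\geq2k$. Minimality now gives $J\leq2m_kq^{ky}$ and $(n-k)(q-1)\leq\Gamma_kq^y$. The bound on $n$ follows.

Put $\delta=Jq^{1-w}$ and $n'=\lceil4q^{y'-1}\rceil$. Then $n'q\leq5q^{y'}$, and
\[
\delta\leq2m_kq^{1-y'}\leq\eps_k/8,\qquad\delta n'/4\geq m_k.
\]
Choose all $z_i$ and $z'_j$ independently and uniformly at random. Let $U$ consist of $0$ and all vectors not of the form \eqref{Form}. This is a cone.

Fix $v\neq0$. For $a\in\FF^n$ write $z(a)=\sum a_iz_i$; this vector is uniformly distributed if $a\neq0$. There are $J$ vectors $a$ of Hamming weight $k$. Call such an $a$ \emph{bad} if $v=z(a)$, or if
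\[
v-z(a)=\lambda\big(v-z(a')\big)
\]
for some $\lambda\in\FF^*$ and some $a'\neq a$ of weight $k$. The displayed equation reads $z(a-\lambda a')=(1-\lambda)v$. It has probability $q^{-w}$ if $a\neq\lambda a'$. It is impossible if $a=\lambda a'$, for then $\lambda\neq1$. So $a$ is bad with probability at most $\delta$. By Markov's inequality, with probability at least $1-2\delta$, at least $J/2$ of the vectors $a$ are not bad.

Condition on a choice of $z_1,\dots,z_n$ for which this happens. The corresponding vectors $v-z(a)$ are non-zero and pairwise non-proportional. They have at least $(q-1)J/2\geq\delta q^w/4$ non-zero multiples in total. If some $z'_j$ is among these multiples, then $v\notin U$. Therefore
\[
\Pr[v\in U]\leq2\delta+(1-\delta/4)^{n'}\leq\eps_k/4+e^{-m_k}=\eps_k/2.
\]
The expected size of $U$ is thus at most $1+\eps_kq^w/2\leq\eps_kq^w$.
\end{proof}

\subsection{Constructing the saturating set}

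We now lift the vectors of Lemma \ref{Almost} to a larger space. There we repair $U$ by attaching it to a single cone, and use Proposition \ref{Chain} to spread the resulting gain $\eps_k$ over the other $k$ cones.

\begin{prop}\label{Block}
There is a constant $C_0$ with the following property. Let $k\geq1$, let $x\geq C_0k\ln2k$ and $x'\in[x-5,x]$ be real, and suppose that $d=kx+x'$ is an integer. Then there are cones $T,T'\subseteq\FF^d$ with
\[
kT+T'=\FF^d,\qquad|T|\leq(\Gamma_k+3)q^x,\qquad|T'|\leq405q^{x'}.
\]
\end{prop}
\begin{proof}
Choose integers $s$ and $w$ such that $y=x-s$ and $y'=w-ky$ satisfy
\[
1\leq y-\log_2(2k)<2,\qquad1\leq y'-\log_2(16m_k/\eps_k)<2.
\]
Then Lemma \ref{Almost} applies. We have $y=O(\ln2k)$ and $w=O(k\ln2k)$. Put $h=\log_q(400k)$. If $C_0$ is large enough, then, whatever the value of $q$,
\[
s\geq1,\qquad q^s\geq n,\qquad x'\geq w+4,\qquad x-h\geq4.
\]
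In particular $f=d-w-ks=x'-y'$ is a non-negative integer. Let $\KK=\mathbb F_{q^s}$, identify $\FF^d$ with $\FF^w\oplus\KK^k\oplus\FF^f$, and choose distinct $\beta_1,\dots,\beta_n\in\KK$.

\medskip
\underline{Step 1}: vectors whose first component is not in $U$. Define the cones
\begin{align*}
T_1&=\{0\}\cup\big\{(\lambda z_i;\ \xi,\beta_i\xi,\dots,\beta_i^{k-1}\xi;\ 0):1\leq i\leq n,\ \lambda\in\FF^*,\ \xi\in\KK\big\},\\
T_1'&=\big\{(\lambda z'_j;\ 0;\ \eta):1\leq j\leq n',\ \lambda\in\FF,\ \eta\in\FF^f\big\}.
\end{align*}
Then $|T_1|\leq(\Gamma_k+2)q^x$ and $|T_1'|\leq5q^{x'}$. Given a vector whose first component is not in $U$, write that component as in \eqref{Form}. The Vandermonde matrix of $\beta_{i_1},\dots,\beta_{i_k}$ is invertible, so the $k$ elements $\xi$ can be chosen to produce the second component. Finally $\eta$ produces the third. Hence the vector lies in $kT_1+T_1'$.

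\medskip
\underline{Step 2}: vectors whose first component is in $U$. Apply Proposition \ref{Chain} to $\KK^k\oplus\FF^f$, which has dimension $d-w$, with $k$ exponents equal to $x-h$ and one equal to $x'-w+kh$. We obtain cones $Z_1,\dots,Z_k,Z'$ whose sum is this space, with
\[
|Z_i|\leq q^x/k,\qquad|Z'|\leq400\,q^{x'-w}/\eps_k.
\]
Put $T_2=\{0\}\times(Z_1\cup\dots\cup Z_k)$ and $T_2'=U\times Z'$. Then $|T_2|\leq q^x$ and $|T_2'|\leq400q^{x'}$. Every vector with first component in $U$ lies in $kT_2+T_2'$.

\medskip
The cones $T=T_1\cup T_2$ and $T'=T_1'\cup T_2'$ are as required.
\end{proof}

Several such blocks can be joined through their exceptional cones $T'$.

\begin{prop}\label{Join}
Let $t=r/R$ and write $R=\sum_{j=1}^b(k_j+1)$, where $k_j\geq1$ and $t\geq C_0k_j\ln2k_j$ for all $j$. Then
\[
\ell_q(r,R)\leq\frac{q^t}{q-1}\sum_{j=1}^b(\Gamma_{k_j}+C_1).
\]
\end{prop}
\begin{proof}
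Put $d_j=\lfloor(k_j+1)t\rfloor-4$ and $x'_j=d_j-k_jt$, so that $4\leq t-x'_j<5$. Proposition \ref{Block} with $x=t$ gives cones with $k_jT_j+T_j'=\FF^{d_j}$.

The numbers $t-x'_j$ have the integral sum $d_0=r-\sum_jd_j$. By Proposition \ref{Chain}, there are cones $Z_1,\dots,Z_b$ with sum $\FF^{d_0}$ and $|Z_j|\leq400q^{t-x'_j}$. In $\FF^r=\FF^{d_0}\oplus\FF^{d_1}\oplus\dots\oplus\FF^{d_b}$ we then have
\[
\FF^r=\sum_{j=1}^b\big(k_jT_j+(T'_j+Z_j)\big).
\]
This is a sum of $R$ cones, and $|T'_j+Z_j|\leq405\cdot400\,q^t$. Lemma \ref{Cones} completes the proof, with $C_1=3+405\cdot400$.
\end{proof}

\begin{thm}\label{Main}
Let $r\geq4R$ and put $t=r/R$. For every prime power $q$,
\[
\frac Re\cdot\frac{q^t}{q-1}\leq\ell_q(r,R)\leq\left(1+C\,\frac{\ln R}{R}+C\,\frac{(\ln t)^2}{t}\right)\frac Re\cdot\frac{q^t}{q-1}.
\]
\end{thm}
\begin{proof}
The lower bound is Proposition \ref{Lower}. Let $\kappa=\min\{R,\lfloor ct/\ln t\rfloor\}$, where $c$ is so small that $t\geq C_0k\ln2k$ for all $1\leq k\leq\kappa$. If $\kappa<4$, then $R$ or $t$ is bounded, and Corollary \ref{Crude} suffices for large $C$.

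Otherwise put $b=\lceil R/\kappa\rceil\leq2R/\kappa$, and write $R$ as a sum of $b$ integers $k_j+1$ that differ by at most $1$. These integers lie between $2$ and $\kappa$. By \eqref{Gamma},
\[
\sum_{j=1}^b(\Gamma_{k_j}+C_1)\leq\frac Re+O(b\ln\kappa)=\frac Re\left(1+O\Big(\frac{\ln\kappa}{\kappa}\Big)\right).
\]
Since $\ln\kappa/\kappa=O\big(\ln R/R+(\ln t)^2/t\big)$, the claim follows from Proposition \ref{Join}.
\end{proof}

Using a single block, we obtain the bound on the covering density.

\begin{crl}\label{Density}
For every prime power $q$ and every $r\geq CR^2\ln R$, there is a $q$-ary linear code of codimension $r$, covering radius $R$ and covering density $O(R\ln R)$.
\end{crl}
\begin{proof}
Apply Proposition \ref{Join} with $b=1$ and $k=R-1$. It gives $(q-1)\ell_q(r,R)\leq z$, where $z=(\Gamma_k+C_1)q^{r/R}\geq2R$. The density of a shortest code is therefore at most
\[
q^{-r}\sum_{i=0}^R\frac{z^i}{i!}\leq\frac{2(\Gamma_k+C_1)^R}{R!}\leq2\Big(1+\frac{eC_1}k\Big)^{k+1}\frac{m_k\Gamma_k}{R}=O(R\ln R).
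\]
Here we used \eqref{Gamma} and $\Gamma_k^k=k!\,m_k$.
\end{proof}

\section{Covering radius two}\label{RadiusTwo}

Let $M$ be a subspace of a projective space, and let $\mathcal A$ contain one point of each subspace in which $M$ is a hyperplane, outside $M$. Then $\mathcal A\cup M$ saturates every point by a line. A point $P$ can be deleted from $M$ if the lines joining $P$ to $\mathcal A$ are covered by other secants. We arrange this in two ways.

\subsection{Lowering the leading coefficient}

Let $Q$ be the set of values that $u\mapsto u^2+u$ takes exactly twice on $\FF$, so that $|Q|=\lfloor q/2\rfloor$. Define $\varphi:\FF^6\to\FF^6$ and $E\subseteq\FF^6$ by
\begin{align*}
\varphi(x)&=(x_1^2,\ x_2^2+x_1x_2,\ \dots,\ x_6^2+x_1x_6),\\
E&=\{y:y_1\neq0\text{ and }y_i/y_1\in Q\text{ for }2\leq i\leq6\}.
\end{align*}
The set $E$ is invariant under non-zero scalars, and $|E|/q^6\to1/32$ as $q\to\infty$.

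For a function $\psi:\FF^6\to\FF$, put $a(x)=(1,x,\varphi(x),\psi(x))\in\FF^{14}$. Consider the vectors
\[
(1,\ x,\ \varphi(x)+y,\ w),\qquad x\in\FF^6,\ y\in E,\ w\in\FF.
\]
Call such a vector \emph{exceptional} if it is not of the form $\lambda a(x')+\mu a(x'')$ with $x'\neq x''$ and $\lambda\mu\neq0$.

\begin{lm}\label{Concentrate}
For $q\geq5$, there is a function $\psi$ for which at most $q^7|E|(1-1/q)^{16(q-3)}$ vectors are exceptional.
\end{lm}
\begin{proof}
Choose the values of $\psi$ independently and uniformly at random, and fix $x$, $y$ and $w$. As $y\in E$, there are $32$ vectors $d\in\FF^6$ with $d_1=1$ and $\varphi(d)=y/y_1$. There are at least $(q-3)/2$ pairs $\{u,v\}$ with $u\neq v$ and $uv=-y_1$, and these pairs are mutually disjoint. For each such $d$ and $\{u,v\}$ put
\[
x'=x+ud,\qquad x''=x+vd,\qquad\lambda=\frac v{v-u},\qquad\mu=\frac u{u-v}.
\]
Then $\lambda+\mu=1$, $\lambda u+\mu v=0$ and $\lambda u^2+\mu v^2=y_1$. The coordinates of $\varphi$ are quadratic forms, so
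\[
\lambda a(x')+\mu a(x'')=\big(1,\ x,\ \varphi(x)+y,\ \lambda\psi(x')+\mu\psi(x'')\big).
\]
The last coordinate equals $w$ with probability $1/q$.

The $32$ lines $x+\FF d$ meet only in $x$, and $u,v\neq0$. So we have at least $16(q-3)$ mutually disjoint pairs $\{x',x''\}$, which give independent trials. The vector is thus exceptional with probability at most $(1-1/q)^{16(q-3)}$. The lemma follows by taking expectations.
\end{proof}

Fix such a $\psi$. Let $U\subseteq\FF^{14}$ be the cone formed by all multiples of exceptional vectors and all vectors with first coordinate $0$. By Lemma \ref{Concentrate}, $|U|/q^{14}\leq e^{-16}/32+o(1)$. Hence $|U|\leq10^{-8}q^{14}$ for large $q$.

\begin{constr}\label{ConstrTwo}
Let $r=14+2s$ with $s\geq11$. Put $\KK=\mathbb F_{q^s}$, identify $\FF^r$ with $\FF^{14}\oplus\KK^2$, and fix an injection $\beta:\FF^6\to\KK$. Let $h=\log_q10^4$. By Proposition \ref{Chain} with exponents $s-7+h$ and $s+7-h$, there are cones $Z_1,Z_2$ with
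\[
Z_1+Z_2=\KK^2,\qquad|Z_1|\leq8\cdot10^4q^{s-7},\qquad|Z_2|\leq50\cdot10^{-4}q^{s+7}.
\]
Let $\mathcal S$ be the set of points represented by the non-zero vectors in
\begin{align*}
\mathcal A&=\{(a(x);\ \xi,\beta(x)\xi):x\in\FF^6,\ \xi\in\KK\},\\
M_0&=\{(0,0,y,w;\ 0,\eta):y\in\FF^6\setminus E,\ w\in\FF,\ \eta\in\KK\},\\
\mathcal Z&=(U\times Z_1)\cup(\{0\}\times Z_2).
\end{align*}
\end{constr}

\begin{thm}\label{Two}
There is a $q_0$ such that $\ell_q(r,2)\leq1.98\,q^{(r-2)/2}$ for all $q\geq q_0$ and all even $r\geq36$.
\end{thm}
\begin{proof}
Consider Construction \ref{ConstrTwo}. Every vector of $U\times\KK^2$ lies in $\mathcal Z+\mathcal Z$. Any other vector is, after scaling, of the form
\[
P=(1,\ x,\ \varphi(x)+y,\ w;\ \xi_0,\xi_1),
\]
where the part in $\FF^{14}$ is not exceptional.

If $y\notin E$, then $P-(a(x);\xi_0,\beta(x)\xi_0)\in M_0$. If $y\in E$, then the part of $P$ in $\FF^{14}$ equals $\lambda a(x')+\mu a(x'')$ with $x'\neq x''$ and $\lambda\mu\neq0$. The system
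\[
\lambda\xi'+\mu\xi''=\xi_0,\qquad\lambda\beta(x')\xi'+\mu\beta(x'')\xi''=\xi_1
\]
then has a solution in $\KK$, so $P$ is a combination of two vectors of $\mathcal A$. Thus every point lies in the span of at most two points of $\mathcal S$.

The set $\mathcal A$ gives $q^{s+6}$ points. The cones $M_0$ and $\mathcal Z$ satisfy
\[
|M_0|=(1-|E|q^{-6})q^{s+7},\qquad|\mathcal Z|\leq(8+50)\cdot10^{-4}q^{s+7}.
\]
Consequently
\[
|\mathcal S|\leq\Big(1+\frac{31}{32}+0.0058+o(1)\Big)q^{s+6},
\]
where $o(1)$ depends on $q$ only. Since $s+6=(r-2)/2$ and $1+\frac{31}{32}+0.0058<1.975$, the theorem follows.
\end{proof}

\subsection{Saturating sets of $\pg(3,q)$}

In this subsection $q$ is sufficiently large and $K=\sqrt{q/(10\ln q)}$.

\begin{df}
Let $V\subseteq\FF^2$ be non-empty and let $E$ be a non-empty set of directions of the affine plane $\FF^2$. The pair $(V,E)$ is \emph{tangent-free} if no line with direction in $E$ meets $V$ in exactly one point.
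\end{df}

\begin{lm}\label{Delete}
If $(V,E)$ is tangent-free and $|V|\leq K$, then $\ell_q(4,2)\leq2q+2-|E|$.
\end{lm}
\begin{proof}
Write the points of $\pg(3,q)$ as $(x_0,x_1,v)$ with $v\in\FF^2$. Let $M$ be the line $x_0=x_1=0$, and regard $E$ as a subset of $M$. Put $O=(0,1,0,0)$. For $v\in V$, let $L_v$ be the line consisting of $O$ and the points $(1,x,v)$, $x\in\FF$. Choose the values of a function $g:\FF\to V$ independently and uniformly at random, and put
\[
\mathcal A=\{O\}\cup\{(1,x,g(x)):x\in\FF\},\qquad\mathcal S=\mathcal A\cup(M\setminus E).
\]
Then $|\mathcal S|=2q+2-|E|$. As $|E|<|V|\leq K$, the line $M$ is still spanned by points of $\mathcal S$.

We claim that $g$ can be chosen so that, for all distinct $v,v'\in V$, the plane $\langle L_v,L_{v'}\rangle$ is covered by secants of $\mathcal S$. Let $P$ be a point of this plane outside $L_v\cup L_{v'}\cup M$. Projection from $P$ maps $L_v$ onto $L_{v'}$ and fixes $O$. So it sends $(1,x,v)$ to $(1,\pi(x),v')$ for some permutation $\pi$ of $\FF$. If $\pi$ had two fixed points, then $P$ would lie on two distinct lines through $(0,0,v-v')\in M$ and would equal that point. Hence $\pi$ has at most one fixed point.

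We can therefore select at least $(q-1)/3$ mutually disjoint pairs $(x,\pi(x))$ with $x\neq\pi(x)$. The point $P$ lies on a secant as soon as one of these pairs satisfies $g(x)=v$ and $g(\pi(x))=v'$. The probability that none does is at most
\[
\exp\Big(-\frac{q-1}{3K^2}\Big)\leq q^{-3}.
\]
There are at most $K^2q^2<q^3$ triples $(v,v',P)$, so some $g$ succeeds for all of them. Such a $g$ takes every value in $V$, so the lines $L_v$ are secants too. This proves the claim.

Now let $P\notin M\cup\mathcal A$. The plane $\langle M,P\rangle$ contains exactly one point $P'$ of $\mathcal A$, and the line $PP'$ meets $M$ in a point $P''$. If $P''\notin E$, this line is a secant of $\mathcal S$. If $P''\in E$, choose $v\in V$ with $P'\in L_v$. As $(V,E)$ is tangent-free, there is a $v'\in V\setminus\{v\}$ such that $v-v'$ has direction $P''$. The plane $\langle L_v,L_{v'}\rangle$ contains $P'$ and $P''$, hence also $P$, and the claim applies.
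\end{proof}

\begin{lm}\label{TangentFree}
There is a tangent-free pair $(V,E)$ with $|V|\leq K$ and $|E|\geq K/(2p)$. There is also one with $|V|\leq K$ and $|E|\geq cK^{1/3}$.
\end{lm}
\begin{proof}
Choose an additive subgroup $H$ of $\FF$ with $K/(2p)\leq|H|\leq K/2$, and an element $\omega\notin H$. Let
\[
V=\{(u,u^2):u\in H\cup(H+\omega)\},\qquad E=\{\langle(1,\sigma)\rangle:\sigma\in H+\omega\}.
\]
For $\sigma\in H+\omega$, the map $u\mapsto\sigma-u$ interchanges $H$ and $H+\omega$. The chord joining the points with parameters $u$ and $\sigma-u$ has slope $\sigma$. This proves the first statement, and also the second if $p\leq\sqrt K$.

Suppose that $p>\sqrt K$. Put $n=\lfloor\sqrt K\rfloor$ and $h=\lfloor(n/3)^{1/3}\rfloor$. Let $E$ consist of the directions $\langle(i,j)\rangle$ with coprime integers $1\leq i,j\leq h$. There are at least $h^2/2$ such pairs $(i,j)$, and they give distinct directions because $h^2<p$.

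Start from the grid $\{1,\dots,n\}^2\subseteq\mathbb F_p^2$. For each direction in $E$, at most $2hn$ lines meet the grid. As long as some line with direction in $E$ contains exactly one remaining point, delete that point. Every line causes at most one deletion, so at most $2h^3n<n^2$ points are deleted. The remaining set $V$ is non-empty, and $(V,E)$ is tangent-free.
\end{proof}

\begin{thm}\label{Solid}
For all sufficiently large $q$,
\[
\ell_q(4,2)\leq2q-c\max\left\{\Big(\frac q{\ln q}\Big)^{1/6},\ \frac1p\Big(\frac q{\ln q}\Big)^{1/2}-\frac2c\right\}.
\]
In particular, $\ell_q(2R,R)<Rq+1$ for all $R\geq2$ and all such $q$.
\end{thm}
\begin{proof}
The first statement follows from Lemmas \ref{Delete} and \ref{TangentFree}. For the second, take the direct sum of $\lfloor R/2\rfloor$ copies of the resulting code. If $R$ is odd, add the Hamming code of codimension $2$, which has length $q+1$.
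\end{proof}

We close with the two questions that our methods leave open most conspicuously.

\begin{prob}
Does the bound in Open Problem \ref{ProbA} hold with an absolute constant for $R<r<4R$? In particular, is $s_q(2,1)=O(\sqrt q)$ for primes $q$?
\end{prob}

\begin{prob}
For fixed even $r\geq36$, the sphere-covering bound and Theorem \ref{Two} place all limit points of $\ell_q(r,2)/q^{(r-2)/2}$, as $q\to\infty$, between $\sqrt2$ and $1.98$. Determine these limit points.
\end{prob}

\end{document}
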